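\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Uchiyama's partition theorem for rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Suppose that on every axis-parallel rectangle in $\mathbb R^d$ at least
one of the sets $E_1,\ldots,E_N$ has density at most $e^{-\lambda}$.
We construct a partition of unity whose $j$th member vanishes on $E_j$
and has mean oscillation at most $C_d/\lambda$ on all rectangles,
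provided $\lambda\ge C_d\log N$. For arbitrary $\lambda$ the bound is
$2C_d\lambda^{-1}\log N$. This extends Uchiyama's theorem from cubes to
little bmo, with a constant that does not depend on the number of sets
once $\lambda$ is large. The proof estimates the intersection of the
iterated halos of $N$ sets by the largest density that they share on one
rectangle. The longest segments through a point span a rectangle that
contains a path to each of the sets, so the density exponent depends
neither on $N$ nor on the number of iterations.
\end{abstract}
\maketitle

\section{Introduction and main results}
Uchiyama determined when a partition of unity with small BMO norms can
avoid prescribed sets \cite{uchiyama}. If on each cube in $\mathbb R^d$
one of $E_1,\ldots,E_N$ has density below $e^{-\lambda}$, and $\lambda$
is large, there are functions $f_j\ge0$ with sum one such that $f_j=0$ on
$E_j$ and $\|f_j\|_{\rm BMO}\le c(d,N)/\lambda$. The case of two sets goes
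back to the work of Garnett and Jones on the distance to $L^\infty$
\cite{gj}. Uchiyama applied the theorem to the corona problem, and Gotoh
used it to describe the maps that preserve BMO \cite{gotoh}. Kinnunen,
Korte, Marola and Shanmugalingam extended it to doubling metric spaces,
again with a constant depending on $N$ \cite{kkms}.

These constructions descend through the scales of a one-parameter family.
Rectangles have no such ordering, and Soria showed that small powers of
the strong maximal function cannot be relied on to supply $A_1$ weights
\cite{soria}. Nielsen and \v{S}iki\'c recently proved the distance theorem
of Garnett and Jones for rectangles \cite{ns}. Their Lemma~8.1 also
separates two sets by a function of small rectangular oscillation. For
three or more sets the hypothesis need not separate any pair. For example,
take three unit cubes that are far apart and let $E_j$ be the union of all
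but the $j$th. Any two of these sets overlap, although no rectangle sees
all three with appreciable density. We prove the partition theorem for
rectangles for every $N$ and in every dimension.

A \emph{rectangle} in $\mathbb R^d$ is a product of bounded intervals of
positive length. Let $\av gR=g_R$ be the mean of $g$ on $R$, and call
$\av{\one_E}R$ the \emph{density} of $E$ on $R$. Put
\[
 \|f\|_*=\sup_R\av{|f-f_R|}R,\qquad
 \theta(E_1,\ldots,E_N)=\sup_R\,\min_{1\le j\le N}\av{\one_{E_j}}R,
\]
with both suprema over rectangles. The first quantity is the seminorm of
little bmo, the space studied on the bidisk in \cite{ferguson-sadosky}.
We say that measurable functions $f_1,\ldots,f_N$ form a \emph{partition
avoiding} $E_1,\ldots,E_N$ if, almost everywhere,
\[
 0\le f_j\le1,\qquad f_1+\cdots+f_N=1,\qquad f_j\one_{E_j}=0 .
\]

\begin{theorem}\label{main}
For each $d\ge1$ there are $c_d,C_d>0$ such that the following holds for
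all $N\ge2$, all $\lambda>0$ and all measurable
$E_1,\ldots,E_N\subseteq\mathbb R^d$. If
$\theta(E_1,\ldots,E_N)\le e^{-\lambda}$, there is a partition avoiding
these sets with
\[
 \max_j\|f_j\|_*\le
 \begin{cases}
  C_d/\lambda,&\text{when }\lambda\ge C_d\log N,\\
  2C_d\lambda^{-1}\log N,&\text{in all cases}.
 \end{cases}
\]
Conversely, if some partition avoiding the sets has
$\max_j\|f_j\|_*\le\omega$, where $\omega>0$, then
\[
 \theta(E_1,\ldots,E_N)\le C_d\exp\bigl(-c_d/(N\omega)\bigr).
\]
\end{theorem}

Thus for fixed $N$ and small $\theta=\theta(E_1,\ldots,E_N)$, the least
possible oscillation is comparable to $1/\log(1/\theta)$. The factor $N$
in the converse cannot be removed (Section~\ref{converse}). We do not know
whether the first bound holds without the restriction
$\lambda\ge C_d\log N$.

Most of the proof takes place on a \emph{dyadic grid}
$X=X_1\times\cdots\times X_d$ with counting measure. Here each $X_i$ is a
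row of cells, their number a power of two, and its intervals are those
obtained by repeated bisection. Rectangles in $X$ are products of these
intervals, and $\theta$ is computed with them. An \emph{$i$-segment} is a
rectangle all of whose sides, except possibly the $i$th, are single cells.
The \emph{halo} $H(E)$ of $E\subseteq X$ is the union of all segments, in
any direction, on which $E$ has density at least $1/4$. Write $H^k$ for
the $k$th iterate, with $H^0(E)=E$.

\begin{theorem}\label{halo}
Let $\eta_d=1/(d(2^d-1))$. There is $A_d\ge1$ with the following property.
If $E_1,\ldots,E_N$ are subsets of a set $\Omega$ in a dyadic grid and
$\theta(E_1,\ldots,E_N)\le\theta$ for some $0<\theta\le1$, then for every
$k\ge1$
\[
 |H^k(E_1)\cap\cdots\cap H^k(E_N)|\le A_d^k\,N\,\theta^{\eta_d}\,|\Omega| .
\]
\end{theorem}

For two sets, an estimate of this kind for products of coordinate maximal
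operators is Theorem~1.2 of \cite{ns}. We use two ideas from its proof:
a path is controlled by its longest interval in each coordinate, and
averages over stopping intervals can be run backwards. Here the reversal
is carried out for a whole chain of sets at once
(Section~\ref{reversal}). It shows that the longest segments of a set
through a typical point span a rectangle inside a moderate enlargement of
that set (Section~\ref{assembly}). A pointwise argument then keeps a path
to each $E_j$ inside one such rectangle (Section~\ref{paths}).

To deduce Theorem~\ref{main}, we distribute a given function among the
$N$ indices so that the $j$th part lies far from $E_j$. An iteration gives
$A_1$ weights whose sum is barely changed when the $j$th weight is erased
on $E_j$ (Section~\ref{weights}). Logarithms of their partial sums produce
the partition, and averaging over translated grids carries it to
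$\mathbb R^d$ (Section~\ref{partition}). The converse and a criterion for
maps that preserve little bmo are in Section~\ref{converse}.

\section{Preliminaries}\label{prelim}
We work on a fixed dyadic grid $X$ until Section~\ref{partition}.
The letter $C$ denotes constants depending only on $d$.

\paragraph{Maximal operators.}
For $h\ge0$ let $M_ih(z)$ be the largest mean of $h$ on an $i$-segment
through $z$, and put $\M=M_1+\cdots+M_d$. These operators are monotone
and sublinear. By Doob's inequality, $\|\M h\|_p\le3d\|h\|_p$ for
$3/2\le p\le\infty$. Since $H(E)=\{\max_iM_i\one_E\ge1/4\}$, the weak
type $(1,1)$ inequality gives
\begin{equation}\label{growth}
 E\subseteq H(E),\qquad |H(E)|\le4d\,|E| .
\end{equation}

Call a function \emph{$(i,\ell)$-constant} if it is constant on each
$i$-segment of length $\ell$. Every $M_l$ preserves this property. For
$l\ne i$, the lines in direction $l$ through the cells of one such segment
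carry identical values. For $l=i$, a shorter segment contributes the
constant value and a longer one contains the whole segment. Hence $\M$
preserves $(i,\ell)$-constant functions, and $H$ preserves unions of
$i$-segments of length $\ell$.

\paragraph{Halo weights.}
Iterated halos measure the smallness of a density, as in
\cite{hagelstein-stokolos}. We turn them into weights. Let $D_E(z)$ be the
least $k\ge0$ with $z\in H^k(E)$, and put
\[
 V_E=2^{-D_E/2},\qquad V_\emptyset=0 .
\]
Thus $0\le V_E\le1$, with $V_E=1$ on $E$ and $V_E\le2^{-k/2}$ off $H^k(E)$.

\begin{lemma}\label{aone}
One has $M_iV_E\le6V_E$ for every $i$. If $E$ has density at least $1/2$
on a rectangle $R$, then $R\subseteq H^{8d}(E)$.
\end{lemma}
\begin{proof}
Let $S$ be a segment and $G$ a set with $S\not\subseteq H(G)$. The density
of $G$ on $S$ is then below $1/4$. The maximal subsegments of $S$ on which
it is at least $1/4$ cover $G\cap S$ and lie in $H(G)$. On each of them it
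is below $1/2$, by comparison with the parent. Therefore
\[
 |H(G)\cap S|\ge2|G\cap S| .
\]
In particular, a segment that meets one iterated halo of $E$ lies in a
later one. So $D_E$ is finite everywhere when $E\ne\emptyset$, which we
may assume.

Put $m=\max_SD_E$. The displayed inequality applies to $G=H^k(E)$ for
$k\le m-2$. It gives $|H^{m-q}(E)\cap S|\le2^{1-q}|S|$ for $1\le q\le m$,
and hence
\[
 \av{V_E}S\le2^{-m/2}\Bigl(1+\sum_{q\ge1}2^{q/2}2^{1-q}\Bigr)
 \le6\min_SV_E .
\]
For the second assertion, average in one coordinate at a time to get
$1/2\le\av{V_E}R\le6^dV_E(z)$ for all $z\in R$. This forces
$D_E(z)\le8d$.
\end{proof}

\paragraph{A majorizing operator.}
Following Rubio de Francia \cite{rubio}, set
\[
 \T h=\sum_{k\ge0}(12d)^{-k}\M^kh\qquad(h\ge0).
\]
This operator is monotone and sublinear, and
\begin{equation}\label{rdf}
 h\le\T h,\qquad \M\T h\le12d\,\T h,\qquad
 \|\T h\|_p\le2\|h\|_p\quad(3/2\le p\le\infty).
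\end{equation}
We also need the weighted maximal inequality of Fefferman and Stein
\cite{fefferman-stein} in the following form. For $V=V_E$, summing
$\av VS\le6\min_SV$ over the maximal $i$-segments on which
$h\one_{\{h>t/2\}}$ has mean above $t/2$ gives
\[
 \sum_{\{M_ih>t\}}V\le\frac{12}{t}\sum_{\{h>t/2\}}hV .
\]
Integration against $2t\,dt$ shows that $M_i$ has norm at most
$\sqrt{48}<7$ on $L^2(V)$. So $\T$ has norm at most $3$ there, and
\begin{equation}\label{fs}
 \sum_E(\T h)^2\le9\sum_Xh^2V_E .
\end{equation}

\section{Reversing a chain of halos}\label{reversal}
Later we will compare the length of a segment through one point with
the lengths at nearby points. The set of neighbors with shorter segments
varies with the point, but these sets are nested. We first find one
averaging kernel that serves all members of a nested family and whose
transpose is controlled by $\M$. A reverse kernel for a single input
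appears in \cite[Lemma~5.1]{ns}.

\begin{lemma}\label{chain}
Let $\mathcal G$ be a family of subsets of $X$, totally ordered by
inclusion. There is a linear operator $K$ with nonnegative kernel such that
\[
 K\one_G\ge\tfrac1{16}\one_{H(G)}\quad(G\in\mathcal G),\qquad
 K^*g\le4\M g\quad(g\ge0).
\]
\end{lemma}
\begin{proof}
Add the empty set to $\mathcal G$. For a segment $S$, let $G(S)$ be the
largest member of $\mathcal G$ whose density on $S$ is below $1/8$.

Fix a direction $i$, and select $i$-segments in generations, beginning
with the full lines. The children of a selected $S$ are its maximal
subsegments on which $G(S)$ has density at least $1/4$. Their total length
is at most $|S|/2$. If $S'$ is a child of $S$, then $G(S)$ has density at
least $1/8$ on $S'$, so $G(S')\subsetneq G(S)$. Write $S_z$ for the
smallest selected segment containing $z$.

Suppose that $G\in\mathcal G$ has density at least $1/4$ on an $i$-segment
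$S''$ through $z$. Let $S$ be the smallest selected segment containing
$S''$. If $G\subseteq G(S)$, then $S''$ would lie in a child of $S$, which
is impossible. Hence $G\supsetneq G(S)\supseteq G(S_z)$, and $G$ has
density at least $1/8$ on $S_z$.

Let $S^\circ$ be a selected segment $S$ with its descendants of the fourth
generation removed. Then $|S\setminus S^\circ|\le|S|/16$. Define
\[
 K_i(z,z')=|S_z|^{-1}\one_{S_z^\circ}(z').
\]
For $G$ and $z$ as above, $K_i\one_G(z)\ge1/8-1/16$. A cell $z'$ belongs
to $S^\circ$ for at most four selected $S$, namely the smallest ones
containing it. Thus
\[
 K_i^*g(z')\le\sum_{S:\,z'\in S^\circ}\av gS\le4M_ig(z').
\]
The operator $K=K_1+\cdots+K_d$ has both required properties.
\end{proof}

The next lemma says that if many points see lower labels nearby, then
many points see higher ones.

\begin{lemma}\label{exchange}
Let $F,Y\subseteq X$ carry labels $a:F\to(0,\infty]$ and
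$b:Y\to(0,\infty)$, and let $n\ge1$. Suppose that every $y\in Y$ belongs
to $H^n(\{x\in F:a(x)\le b(y)\})$. Then
\[
 |Y|\le64^n\sum_{x\in F}
   \bigl(\M^n\one_{\{y\in Y:\,b(y)\ge a(x)\}}\bigr)(x).
\]
\end{lemma}
\begin{proof}
Put $F_\tau=\{x\in F:a(x)\le\tau\}$. For $0\le s<n$, let $K^{(s)}$ be the
operator of Lemma~\ref{chain} for the family $\{H^s(F_\tau):\tau>0\}$. The
product $K=K^{(n-1)}\cdots K^{(0)}$ satisfies
$K\one_{F_\tau}\ge16^{-n}\one_{H^n(F_\tau)}$ for every $\tau$, and
$K^*g\le4^n\M^ng$. Taking $\tau=b(y)$ at each $y\in Y$ gives
\[
 16^{-n}|Y|\le\sum_{y\in Y}\ \sum_{x\in F:\,a(x)\le b(y)}K(y,x)
 =\sum_{x\in F}\bigl(K^*\one_{\{y\in Y:\,b(y)\ge a(x)\}}\bigr)(x).
\]
Now use the bound for $K^*$.
\end{proof}

\section{Assembling a rectangle from its sides}\label{assembly}
For $U\subseteq X$ and $y\in U$, let $I_i(y)\subseteq X_i$ be the $i$th
side of the longest $i$-segment through $y$ that lies in $U$. Put
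\[
 Q_U(y)=I_1(y)\times\cdots\times I_d(y).
\]
At a particular point, $U$ may occupy very little of this rectangle.
We show that for most points the rectangles still fit into a set of
controlled size.

\begin{proposition}\label{box}
For $U\subseteq X$ and $0<t\le1$ there is a set $\widetilde U$ such that
\[
 |\widetilde U|\le Ct^{2-2^d}|U|,\qquad
 |\{y\in U:Q_U(y)\not\subseteq\widetilde U\}|\le Ct|U| .
\]
\end{proposition}
\begin{proof}
Assume $U\ne\emptyset$, and consider the faces
\[
 \Pi_r(y)=I_1(y)\times\cdots\times I_r(y)\times
          \{y_{r+1}\}\times\cdots\times\{y_d\}.
\]
We construct $U_r\supseteq U$ with $|U_r|\le Ct^{2-2^r}|U|$ such that
$\Pi_r(y)\subseteq U_r$ for all but $Ct|U|$ points $y\in U$. For $r=1$
take $U_1=U$. Suppose that $U_r$ is given and $r<d$. Put $i=r+1$, $n=8d$,
and
\[
 \tau=t|U|/|U_r|,\qquad B=\{\M^n\one_U>\tau\}.
\]
The $L^2$ bound for $\M$ gives $|B|\le C\tau^{-2}|U|$.

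For $y\in U$ put $b(y)=|I_i(y)|$. For $x\in U_r$, let $a(x)$ be the least
length of an $i$-segment through $x$ that is not contained in $B$, with
$a(x)=\infty$ if there is none. Let $Y$ consist of the $y\in U$ such that
$\Pi_r(y)\subseteq U_r$ and $a(x)\le b(y)$ for at least half of the cells
$x\in\Pi_r(y)$. By Lemma~\ref{aone}, the hypothesis of
Lemma~\ref{exchange} holds with $F=U_r$.

We bound the term that a cell $x\in U_r$ contributes in that lemma. It is
zero if $a(x)=\infty$. If $a(x)=\ell$ is finite, let $U^{[\ell]}$ be the
union of the $i$-segments of length $\ell$ contained in $U$. This set
contains every $y$ with $b(y)\ge\ell$. The function
$\M^n\one_{U^{[\ell]}}$ is $(i,\ell)$-constant and is at most
$\M^n\one_U$. The $i$-segment of length $\ell$ through $x$ has a cell
outside $B$, so $\M^n\one_{U^{[\ell]}}(x)\le\tau$. Consequently
\[
 |Y|\le64^n\tau|U_r|=64^nt|U| .
\]

Now let $y\in U\setminus Y$ satisfy $\Pi_r(y)\subseteq U_r$. More than
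half of the cells $x\in\Pi_r(y)$ have $a(x)>b(y)$. For each of them the
$i$-segment of length $b(y)$ through $x$ lies in $B$, and its side is
$I_i(y)$ because $x_i=y_i$. So $B$ has density at least $1/2$ on
$\Pi_{r+1}(y)$. By Lemma~\ref{aone} this face lies in
$U_{r+1}=U\cup H^n(B)$. Finally, \eqref{growth} gives
\[
 |U_{r+1}|\le Ct^{-2}\bigl(|U_r|/|U|\bigr)^2|U|\le Ct^{2-2^{r+1}}|U| .
\]
This completes the induction. Take $\widetilde U=U_d$.
\end{proof}

\section{Confining paths to one rectangle}\label{paths}
A point of $H^k(E)$ is joined to $E$ by a path of $k$ segments. We choose
the path so that it never uses a segment longer than the corresponding
side of $Q_U(y)$, where $U$ does not depend on $E$. The same rectangle
will then serve all the sets $E_j$.

Fix an integer $q$, depending only on $d$, with $2^{q/2}>24(d+1)$.

\begin{lemma}\label{confine}
Let $\Omega\subseteq X$ and $k\ge1$, and put $U=H^{(q+1)k}(\Omega)$. If
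$E\subseteq\Omega$, $Z\subseteq X$ and $y\in H^k(E)\setminus H^{qk}(Z)$,
then $Q_U(y)$ meets $E\setminus Z$.
\end{lemma}
\begin{proof}
Let $B_i$ be the union of the $i$-segments of length $2|I_i(y)|$ contained
in $H^k(\Omega)$. It is empty if $I_i(y)=X_i$. The set $H^{qk}(B_i)$ lies
in $U$ and is a union of $i$-segments of that same length. By the
maximality of $I_i(y)$, it does not contain $y$. Hence the weight
\[
 V=V_Z+V_{B_1}+\cdots+V_{B_d}
\]
satisfies $V(y)\le(d+1)2^{-qk/2}<24^{-k}$.

Starting from $z_k=y$, we choose $z_s\in H^s(E)$ for $s=k-1,\ldots,0$.
Given $z_{s+1}$, there is a segment $S_s$ through it on which $H^s(E)$ has
density at least $1/4$. Note that
$S_s\subseteq H^{s+1}(E)\subseteq H^k(\Omega)$. Let $z_s$ minimize $V$ on
$S_s\cap H^s(E)$. Lemma~\ref{aone} gives
\[
 V(z_s)\le4\av V{S_s}\le24V(z_{s+1}).
\]
Thus $V<1$ along the whole path, and the path avoids $Z$ and every $B_i$.

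If $S_s$ were an $i$-segment longer than $I_i(y)$, it would lie in $B_i$,
and so would $z_s$. Hence no step in direction $i$ is longer than
$I_i(y)$. Intersecting dyadic intervals are nested, so the path stays in
$Q_U(y)$. It ends at $z_0\in E\setminus Z$.
\end{proof}

\subsection{From one point to a density bound}
The set $Z$ will consist of the points that fail to certify a density.
The following deletion is a localized form of Solyanik's estimate
\cite{solyanik}; compare \cite[Lemma~3.1]{ns}.

\begin{lemma}\label{delete}
Given $E,W\subseteq X$ and $0<\delta\le1$, there is $Z\subseteq E$ with
$|Z|\le d\delta|W|$ such that $E$ has density greater than $\delta^d$ on
every rectangle $R\subseteq W$ that meets $E\setminus Z$.
\end{lemma}
\begin{proof}
Put $E^{(0)}=E$. For $i=1,\ldots,d$, obtain $E^{(i)}$ from $E^{(i-1)}$ by
removing all $i$-segments in $W$ on which $E^{(i-1)}$ has density at most
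$\delta$. The maximal such segments are disjoint, so at most $\delta|W|$
points are lost at each stage. Let $Z=E\setminus E^{(d)}$.

Suppose that $x\in E^{(d)}$ lies in a rectangle $R\subseteq W$. The set
$E^{(d-1)}$ has density above $\delta$ on the $d$-segment crossing $R$
through $x$. Through each of these points, $E^{(d-2)}$ has density above
$\delta$ on the $(d-1)$-segment crossing $R$, and these segments are
disjoint. After $d$ steps we obtain $\av{\one_E}R>\delta^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{halo}]
Put $U=H^{(q+1)k}(\Omega)$, $\delta=\theta^{1/d}$ and $t=\theta^{\eta_d}$,
so that $\delta t^{2-2^d}=t$. Take $\widetilde U$ from
Proposition~\ref{box}. Apply Lemma~\ref{delete} to each $E_j$ with
$W=\widetilde U$, and let $Z$ be the union of the $N$ deleted sets. Then
\[
 |Z|\le Nd\delta|\widetilde U|\le CNt|U| .
\]

Let $y\in\bigcap_jH^k(E_j)$, and suppose that $y\notin H^{qk}(Z)$ and
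$Q_U(y)\subseteq\widetilde U$. By Lemma~\ref{confine}, the rectangle
$Q_U(y)$ meets every $E_j\setminus Z$. All $N$ sets therefore have density
greater than $\theta$ on it, contrary to the hypothesis. So the
intersection has size at most
\[
 |H^{qk}(Z)|+Ct|U|\le C(4d)^{qk}Nt|U|\le C(4d)^{(2q+1)k}Nt|\Omega|,
\]
where we used \eqref{growth} twice. This is the stated bound.
\end{proof}

\section{Weights that avoid the sets}\label{weights}
In this section $N\ge2$, and $E_1,\ldots,E_N\subseteq X$ satisfy
$\theta(E_1,\ldots,E_N)\le\theta=e^{-\lambda}$. Theorem~\ref{halo} says
that most points are far from at least one $E_j$. We assign each such
point to a corresponding index and estimate how much of its mass $\T$
returns to the forbidden set. Put $\gamma=\eta_d/(2\log_2(8A_d))$.

\begin{lemma}\label{labelset}
Every $F\subseteq X$ is a disjoint union of sets $F_1,\ldots,F_N$ with
\[
 \|\one_{E_j}\T\one_{F_j}\|_2^2\le CN\theta^\gamma|F|\qquad(1\le j\le N).
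\]
\end{lemma}
\begin{proof}
Let $k\ge0$ be the largest integer with $(8A_d)^k\le\theta^{-\eta_d}$.
Then $2^{-k/2}\le\sqrt2\,\theta^\gamma$. If $k=0$, any decomposition works
by \eqref{rdf}. Otherwise put
\[
 \Omega=\{\T\one_F>2^{-k}\},\qquad E_j'=E_j\cap\Omega,\qquad
 F_0=F\cap\bigcap_jH^k(E_j').
\]
We have $|\Omega|\le4^{k+1}|F|$, so Theorem~\ref{halo} gives
\[
 |F_0|\le4N(4A_d)^k\theta^{\eta_d}|F|\le4N2^{-k}|F| .
\]
Place each $x\in F\setminus F_0$ in a set $F_j$ for which
$x\notin H^k(E_j')$, and place $F_0$ in $F_1$. Then
$V_{E_j'}\le2^{-k/2}$ on $F_j\setminus F_0$, and \eqref{fs} yields
\[
 \sum_{E_j'}(\T\one_{F_j})^2\le9\bigl(2^{-k/2}|F|+|F_0|\bigr).
\]
Outside $\Omega$ we use the $L^{3/2}$ bound:
\[
 \sum_{X\setminus\Omega}(\T\one_{F_j})^2
 \le2^{-k/2}\sum_X(\T\one_F)^{3/2}\le3\cdot2^{-k/2}|F| .
\]
The two estimates add up to at most $CN2^{-k/2}|F|$.
\end{proof}

For $h\ge0$ and a labeling $J:X\to\{1,\ldots,N\}$, define the error
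\[
 \mathcal E(h,J)=\sum_{j=1}^N\one_{E_j}\T\bigl(h\one_{\{J=j\}}\bigr).
\]

\begin{lemma}\label{label}
For every $h\ge0$ there is a labeling $J$ with
$\|\mathcal E(h,J)\|_3\le CN^{4/3}\theta^{\gamma/3}\|h\|_3$.
\end{lemma}
\begin{proof}
Decompose each band $F^m=\{2^{m-1}<h\le2^m\}$, $m\in\mathbb Z$, by
Lemma~\ref{labelset}. Let $J=j$ on $\bigcup_mF_j^m$, and choose $J$
arbitrarily where $h=0$. Fix $j$ and put $e_m=\one_{E_j}\T\one_{F_j^m}$.
The $j$th term of $\mathcal E(h,J)$ is at most $\sum_m2^me_m$. Since
$e_l\le2$,
\[
 \Bigl(\sum_m2^me_m\Bigr)^3\le6\sum_{l\le m\le n}2^{l+m+n}e_le_me_n
 \le24\sum_{m\le n}2^{2m+n}e_me_n .
\]
Sum over $X$ and apply Cauchy--Schwarz to $e_me_n$. With
$b_m=(2^{3m}|F^m|)^{1/2}$, the result is at most
\[
 CN\theta^\gamma\sum_{m\le n}2^{-(n-m)/2}b_mb_n
 \le CN\theta^\gamma\sum_mb_m^2\le CN\theta^\gamma\|h\|_3^3 .
\]
Take cube roots and add the $N$ terms.
\end{proof}

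We now amplify the error and distribute it again. This produces weights
that dominate their own errors.

\begin{proposition}\label{avoid}
Suppose that $\lambda\ge C\log N$ with $C$ sufficiently large, and put
$\beta=e^{\gamma\lambda/6}\ge2$. There are $w_1,\ldots,w_N\ge0$ on $X$
whose sum $W$ is at least one, such that
\[
 \M w_j\le12d\,w_j\quad(1\le j\le N),\qquad
 \sum_{j=1}^N\one_{E_j}w_j\le W/\beta .
\]
\end{proposition}
\begin{proof}
Under the assumption on $\lambda$, the constant in Lemma~\ref{label} is at
most $1/(2\beta)$. Start with $h_0=1$. Given $h_s$, choose its labeling
$J_s$ by that lemma and put $h_{s+1}=\beta\,\mathcal E(h_s,J_s)$. Then
$\|h_{s+1}\|_3\le\|h_s\|_3/2$, so we may define
\[
 u_j=\sum_{s\ge0}h_s\one_{\{J_s=j\}},\qquad w_j=\T u_j .
\]
By \eqref{rdf}, we have $\M w_j\le12d\,w_j$ and
$W\ge\sum_ju_j=\sum_sh_s\ge1$. Sublinearity gives
\[
 \sum_j\one_{E_j}w_j\le\sum_{s\ge0}\mathcal E(h_s,J_s)
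 =\beta^{-1}\sum_{s\ge1}h_s\le W/\beta .\qedhere
\]
\end{proof}

\section{A partition on all rectangles}\label{partition}
The quotients $w_j/W$ need not have small oscillation. We pass instead to
logarithms of partial sums, which spreads each transition over a range of
size $\log\beta$. For a segment $S$ write
$\osc_Sg=\inf_{c\in\mathbb R}\av{|g-c|}S$. This is a seminorm, and
$\av{|g-g_S|}S\le2\osc_Sg$.

\begin{lemma}\label{dyadic}
Under the hypotheses of Proposition~\ref{avoid}, there is a partition on
$X$ avoiding $E_1,\ldots,E_N$ with $\osc_Sf_j\le C/\lambda$ for every $j$
and every segment $S$.
\end{lemma}
\begin{proof}
For $0\le j\le N$ put
\[
 W_j=\sum_{l\le j}w_l,\qquad
 \widetilde W_j=\sum_{l\le j}\one_{X\setminus E_l}\,w_l,\qquad
 G_j=\frac{\log(1+\beta\widetilde W_j/\widetilde W_N)}{\log(1+\beta)} .
\]
Here $0\le W_j-\widetilde W_j\le W/\beta$, and in particular
$W/2\le\widetilde W_N\le W$. The functions $G_j$ increase from $G_0=0$ to
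$G_N=1$, and $G_j=G_{j-1}$ on $E_j$. So $f_j=G_j-G_{j-1}$ is a partition
avoiding the sets.

The same inequalities show that $1+\beta\widetilde W_j/\widetilde W_N$ and
$1+\beta W_j/W$ agree within a factor of two. Hence
\[
 \bigl|\log(1+\beta)\,G_j-\log(W+\beta W_j)+\log W\bigr|\le\log2 .
\]
Both $v=W$ and $v=W+\beta W_j$ are positive and satisfy $\M v\le12d\,v$.
On a segment $S$, the nonnegative function $\log v-\log\min_Sv$ has mean
at most $\log(12d)$ by Jensen's inequality. Thus
\[
 \osc_SG_j\le\frac{2\log(12d)+\log2}{\log(1+\beta)}\le\frac C\lambda .
 \qedhere
\]
\end{proof}

\subsection{Averaging over translated grids}
The conditions defining a partition are convex, so we can use the
averaging method of Garnett and Jones \cite{gj-dyadic}. We implement it
with the cyclic shifts and the limiting procedure of
\cite[Sections~6 and~8]{ns}.

Consider a block $P$ of $n^d$ cells. Call a product of runs of consecutive
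cells an \emph{ordinary rectangle}, and define ordinary segments
accordingly. Suppose that $E_1,\ldots,E_N\subseteq P$ satisfy the density
hypothesis of Proposition~\ref{avoid} on ordinary rectangles. Embed $P$ in
$(\mathbb Z/L\mathbb Z)^d$, where $L\ge4n$ is a power of two. Each
translation $\sigma$ of this group carries the standard dyadic structure
to another one. A proper dyadic interval is an arc of length at most
$L/2$, so it cannot meet a side of $P$ in two separate runs. A translated
dyadic rectangle therefore meets $P$ in an ordinary rectangle or not at
all, and the density hypothesis holds for every $\sigma$.

Let $(f_j^\sigma)$ be the partition from Lemma~\ref{dyadic}, and let
$\omega=C/\lambda$ bound $\av{|f_j^\sigma-(f_j^\sigma)_S|}S$ on the
segments $S$ of the translated grid. Let $f_j$ be the mean of $f_j^\sigma$
over all $\sigma$. These functions form a partition on $P$ avoiding the
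sets.

Fix an ordinary segment $S\subseteq P$ of length $\ell$, and let
$b\in[\ell,2\ell)$ be a power of two. Let $s=s(\sigma)\ge0$ be least such
that $S$ lies in a translated dyadic segment $\widehat S$ of length $2^sb$.
At most two dyadic subsegments of $\widehat S$ of length $b$ cover $S$.
The means of $f_j^\sigma$ on a segment and on its parent differ by at most
$2\omega$. Comparison with the mean on $\widehat S$ thus gives
\[
 \osc_Sf_j^\sigma\le4(1+2s)\omega .
\]
The event $s>r$ requires an endpoint of a dyadic interval of length $2^rb$
to fall between two cells of $S$. For uniformly distributed $\sigma$ its
probability is at most $2^{-r}$. So $s$ has mean at most two, and
$\osc_Sf_j\le20\omega$.

For an ordinary rectangle $R$, let $P_i$ be the operator that averages
over its $i$th side. These operators are contractions on $L^1(R)$, and
their product gives the mean on $R$. Telescoping yields
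\begin{equation}\label{ordinary}
 \av{|f_j-(f_j)_R|}R\le\sum_{i=1}^d\av{|f_j-P_if_j|}R
 \le40d\,\omega\le C/\lambda .
\end{equation}

\subsection{Passage to Lebesgue measure}
Let $E_1,\ldots,E_N\subseteq\mathbb R^d$ satisfy
$\theta(E_1,\ldots,E_N)\le e^{-\lambda}$, and suppose first that
$\lambda\ge C_d\log N$ with $C_d$ large. Divide $[-2^m,2^m)^d$ into cells
of side $2^{-m}$, and let $E_j^m$ be the union of the cells on which $E_j$
has density above $1/2$. On every ordinary rectangle of cells, one of the
sets $E_j^m$ has density at most $2e^{-\lambda}\le e^{-\lambda/2}$. The
preceding construction gives a partition $(f_j^m)$ avoiding them and
satisfying \eqref{ordinary}. Regard its members as step functions, equal
to zero outside the cube.

Along a subsequence, each $f_j^m$ converges weak-$*$ in
$L^\infty(\mathbb R^d)$ to some $f_j$. The limits are nonnegative and have
sum one. By Lebesgue differentiation, almost every point of $E_j$ belongs
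to $E_j^m$ for all large $m$. Hence for each rectangle $R$
\[
 \int_{R\cap E_j}f_j^m\le|R\cap(E_j\setminus E_j^m)|\longrightarrow0,
\]
and $f_j=0$ almost everywhere on $E_j$. Mean oscillation on a fixed
rectangle is weak-$*$ lower semicontinuous. So \eqref{ordinary} passes to
$f_j$ on rectangles with dyadic-rational vertices. As $f_j$ is bounded,
its mean oscillation is continuous in the vertices, and
$\|f_j\|_*\le C/\lambda$. This proves the first bound of
Theorem~\ref{main}, and also the second one in this range of $\lambda$.

If $0<\lambda<C_d\log N$, the intersection of the $E_j$ is still null,
since it can have no density point. The indicators of the sets
$(E_1\cap\cdots\cap E_{j-1})\setminus E_j$ then form a partition avoiding
the sets. Their seminorms are at most $1<C_d\lambda^{-1}\log N$.

\section{The converse and changes of variable}\label{converse}
We use the John--Nirenberg inequality for rectangles in the following
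form, proved for instance in \cite[Section~9]{ns}. There are $c>0$ and
$B=B(d)\ge1$ such that a real $f$ with $\|f\|_*\le\omega$ satisfies
\begin{equation}\label{jn}
 |\{x\in R:|f(x)-f_R|\ge t\}|\le Be^{-ct/\omega}|R|
\end{equation}
for every rectangle $R$ and every $t>0$.

\paragraph{Necessity of the density condition.}
Let $(f_j)$ be a partition avoiding $E_1,\ldots,E_N$ with
$\max_j\|f_j\|_*\le\omega$. On a given rectangle $R$, some $f_j$ has mean
at least $1/N$. This function differs from its mean by at least $1/N$
almost everywhere on $E_j$. By \eqref{jn}, the density of $E_j$ on $R$ is
at most $Be^{-c/(N\omega)}$. The proof of Theorem~\ref{main} is complete.

To see that the factor $N$ is needed, let $N$ be even. Take half of the
sets to be $\{x_1>0\}$ and the others to be its complement. Then
$\theta(E_1,\ldots,E_N)=1/2$, while the partition
$f_j=(2/N)(1-\one_{E_j})$ has $\|f_j\|_*\le2/N$.

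\paragraph{Maps that preserve little bmo.}
The case $N=2$ allows Gotoh's argument \cite{gotoh} to be carried over
to rectangles.

\begin{corollary}
Let $\phi:\mathbb R^d\to\mathbb R^d$ be measurable, and suppose that
preimages of null sets are null. An inequality
$\|f\circ\phi\|_*\le L\|f\|_*$ holds for some $L>0$ and all real $f$ in
little bmo if and only if there are $K,\alpha>0$ such that
\[
 \theta(\phi^{-1}E,\phi^{-1}F)\le K\,\theta(E,F)^\alpha
\]
for all measurable $E,F\subseteq\mathbb R^d$.
\end{corollary}
\begin{proof}
Assume the norm inequality, and let $\theta(E,F)\le e^{-\lambda}$ with
$\lambda>0$. Compose the partition from Theorem~\ref{main} with $\phi$.
The result avoids $\phi^{-1}E$ and $\phi^{-1}F$ and has seminorms at most
$CL/\lambda$. The converse part of the theorem gives
$\theta(\phi^{-1}E,\phi^{-1}F)\le C_de^{-\alpha\lambda}$, with $\alpha>0$
depending only on $d$ and $L$. The case $\theta(E,F)=1$ is covered by
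taking $K\ge1$.

Now assume the density inequality, and let $\|f\|_*\le1$. For real $s$ and
$t>0$ put $E=\{f\le s\}$ and $F=\{f\ge s+t\}$. For every rectangle $R'$,
one of these sets lies in $\{|f-f_{R'}|\ge t/2\}$. So
$\theta(E,F)\le Be^{-ct/2}$ by \eqref{jn}. Fix a rectangle $R$ and let $s$
be a median of $f\circ\phi$ on $R$. Then $\phi^{-1}E$ has density at least
$1/2$ on $R$. As soon as $KB^\alpha e^{-c\alpha t/2}<1/2$, this quantity
must therefore bound the density of $\{f\circ\phi\ge s+t\}$ on $R$. The
same argument for $-f$ bounds the lower tail. Integrating in $t$ bounds
$\av{|f\circ\phi-s|}R$ independently of $f$ and $R$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{fefferman-stein}
C.~Fefferman and E.~M.~Stein, \emph{Some maximal inequalities},
Amer. J. Math. \textbf{93} (1971), 107--115.
\bibitem{ferguson-sadosky}
S.~H.~Ferguson and C.~Sadosky, \emph{Characterizations of bounded mean
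oscillation on the polydisk in terms of Hankel operators and Carleson
measures}, J. Anal. Math. \textbf{81} (2000), 239--267.
\bibitem{gj}
J.~B.~Garnett and P.~W.~Jones, \emph{The distance in BMO to $L^\infty$},
Ann. of Math. (2) \textbf{108} (1978), 373--393.
\bibitem{gj-dyadic}
J.~B.~Garnett and P.~W.~Jones, \emph{BMO from dyadic BMO},
Pacific J. Math. \textbf{99} (1982), 351--371.
\bibitem{gotoh}
Y.~Gotoh, \emph{On composition operators which preserve BMO},
Pacific J. Math. \textbf{201} (2001), 289--307.
\bibitem{hagelstein-stokolos}
P.~Hagelstein and A.~Stokolos, \emph{Tauberian conditions for geometric
maximal operators}, Trans. Amer. Math. Soc. \textbf{361} (2009),
3031--3040.
\bibitem{kkms}
J.~Kinnunen, R.~Korte, N.~Marola and N.~Shanmugalingam,
\emph{A characterization of BMO self-maps of a metric measure space},
arXiv:1308.3933.
\bibitem{ns}
M.~Nielsen and H.~\v{S}iki\'c, \emph{The Garnett--Jones distance theorem
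for rectangles}, arXiv:2611.27448.
\bibitem{rubio}
J.~L.~Rubio de Francia, \emph{Factorization theory and $A_p$ weights},
Amer. J. Math. \textbf{106} (1984), 533--547.
\bibitem{solyanik}
A.~A.~Solyanik, \emph{On halo functions for differentiation bases},
Math. Notes \textbf{54} (1993), 1241--1245.
\bibitem{soria}
F.~Soria, \emph{A remark on $A_1$-weights for the strong maximal
function}, Proc. Amer. Math. Soc. \textbf{100} (1987), 46--48.
\bibitem{uchiyama}
A.~Uchiyama, \emph{The construction of certain BMO functions and the
corona problem}, Pacific J. Math. \textbf{99} (1982), 183--204.
\end{thebibliography}
\end{document}
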